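# Outage Is Convex up to a Factor *e*: Energy-Efficient Transmission in Correlated MIMO–OFDM Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a codeword sees a single fading state, the throughput and energy efficiency of a MIMO–OFDM link are governed by its outage probability. This is a non-convex function of the input covariance, with no usable closed form in general. We prove that it is jointly log-concave in the rate and the logarithm of the SNR for every Rayleigh channel, whatever its size and its space–frequency correlation. The same holds for cascaded channels and for a class of networks with fading interference. It follows that a concave function of the covariance lies between the outage rates at levels $\varepsilon/e$ and $\varepsilon$, and we show that the constant $e$ is best possible. Outage-optimal precoding can therefore be solved in polynomial time up to a factor $e$ in outage probability, whereas any factor below $2$ would refute the Exponential Time Hypothesis. We also obtain a factor-$e$ version of Telatar's outage conjecture for frequency-selective channels, and a no-regret policy for outage-based energy efficiency in networks whose statistics vary arbitrarily.

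## I. Introduction

Wireless devices are expected to deliver short packets reliably while spending very little energy. A short packet cannot be coded over many fading states, so its rate is limited by the probability that the channel fails to support it. This *outage probability* describes slowly fading MIMO links accurately even at moderate blocklengths [2], [3]. A transmitter that knows only the channel statistics should therefore choose its input covariance to minimize it.

That choice is poorly understood. The Shannon rate is concave in the covariance, but its quantiles are not. For i.i.d. Rayleigh fading on one carrier, Telatar [2] conjectured that it is optimal to spread power evenly over some of the antennas. This holds with one receive antenna [4], [5] and fails for a $2\times2$ link at high outage [6]. Belmega and Lasaulce [7] met the same obstacle when maximizing goodput per unit of power.

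For more general channels, the literature follows three routes. Closed forms give convex power control problems for scalar links [8]. Gaussian and large-deviation approximations describe large arrays [9], [10]. Finally, the outage constraint can be replaced by a conservative one, built from the conditional value-at-risk (CVaR) or from exponential moments [11]–[15]. These last methods certify the solution that they return, but they do not say how much better the true optimum is. To our knowledge, no constant-factor guarantee was known for general correlated MIMO channels.

The gap also limits online methods. Mertikopoulos and Belmega [1] gave a no-regret policy for the Shannon rate per unit of power in arbitrarily varying MIMO–OFDM networks. Their analysis rests on concavity, and they left outage-based models open.

### Summary of results and paper outline

We show that the non-convexity of outage costs a universal constant. Specifically:

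1. The outage probability is log-concave in the rate and the log-SNR (Theorem 1).
2. The CVaR of the rate, which is concave in the covariance, lies between the outage rates at levels $\varepsilon/e$ and $\varepsilon$. No smaller constant is valid for all Rayleigh channels (Theorem 2).
3. An online gradient policy attains this guarantee for energy efficiency with $O(\sqrt T)$ regret (Theorem 3).
4. Under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm achieves a factor below $2$ (Theorem 4).

The main tool is Berndtsson's complex version of Prékopa's theorem [16], [17] (see also [18]). The CVaR relaxation is due to [11], [12], and the special role of $e$ for exponential tails is known in risk theory [19]. What is new is that MIMO–OFDM rates have the tail property that makes this relaxation accurate, together with the two lower bounds.

Section II presents the model, Section III the structural results, and Section IV the algorithmic ones. The main proofs are in the Appendix.

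## II. System Model and Problem Formulation

Consider a link with $M$ transmit antennas, $N$ receive antennas and $K$ subcarriers:
$$\mathbf y_k=\mathbf H_k\mathbf x_k+\mathbf w_k,\qquad k=1,\dots,K.$$
The vector $\mathbf w_k$ collects noise and interference and has covariance $\mathbf W_k\succ0$. As in [1], let $\tilde{\mathbf H}=\operatorname{diag}(\mathbf W_k^{-1/2}\mathbf H_k)_{k\le K}$ be the effective channel, and let
$$\mathcal Q=\{\operatorname{diag}(\mathbf Q_1,\dots,\mathbf Q_K):\mathbf Q_k\succeq0,\ \textstyle\sum_k\operatorname{tr}\mathbf Q_k\le P\}$$
be the set of feasible covariances. With Gaussian inputs and single-user decoding, the rate in nats is
$$I(\mathbf Q)=\log\det(\mathbf I+\tilde{\mathbf H}\mathbf Q\tilde{\mathbf H}^\dagger).$$

The channel is random and its realization is unknown to the transmitter. We define the outage probability, the $\varepsilon$-outage rate and the associated energy efficiency by
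$$P_{\rm out}(\mathbf Q,R)=\mathbb P(I(\mathbf Q)<R),\qquad C_\varepsilon(\mathbf Q)=\max\{R:P_{\rm out}(\mathbf Q,R)\le\varepsilon\},$$
$$\operatorname{EE}_\varepsilon(\mathbf Q)=\frac{C_\varepsilon(\mathbf Q)}{P_c+\operatorname{tr}\mathbf Q}.$$
Here $\varepsilon\in(0,1)$, and $P_c>0$ is the circuit power. The maximum exists because $P_{\rm out}$ is left-continuous in $R$.

Throughout, Gaussian vectors are centered and circularly symmetric, and $\|\cdot\|$ is the Frobenius norm. We call the fading law *admissible* if it is of one of the following two types.

**(F1) Arbitrary correlation.** The $\mathbf W_k$ are deterministic, and $\mathbf H=\operatorname{diag}(\mathbf H_k)$ is a polynomial function of $\mathbf g\sim\mathcal{CN}(0,\mathbf I_\ell)$. Moreover, there are positive integers $a_0,\dots,a_\ell$ such that
$$\mathbf H(\zeta\cdot\mathbf g)=\zeta^{a_0}\mathbf H(\mathbf g)\quad\text{for all }\zeta\in\mathbb C,\qquad\text{where }\zeta\cdot\mathbf g=(\zeta^{a_1}g_1,\dots,\zeta^{a_\ell}g_\ell).\tag{1}$$

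**(F2) Fading interference.** Here $\mathbf W_k=\mathbf W_k^0+\sum_u\mathbf H_k^u\mathbf Q_k^u(\mathbf H_k^u)^\dagger$, where $\mathbf W_k^0\succ0$ and the interferers' covariances $\mathbf Q_k^u$ are arbitrary. All the matrices $\mathbf H_k,\mathbf H_k^u$ are independent, and each has i.i.d. Gaussian rows with an arbitrary covariance.

Linear maps in (F1) give every *Rayleigh* channel, with any correlation across antennas and subcarriers. Nonlinear maps cover double scattering and cascades $\mathbf H_{\rm d}+\mathbf H_2\boldsymbol\Phi\mathbf H_1$ of independent Rayleigh links through a fixed reflecting surface. Class (F2) allows any number of users, any path losses and any transmit correlations.

## III. The Hidden Convexity of Outage

### A. Log-concavity

Our results rest on the following property.

**Theorem 1.** *For every admissible fading law and every $\mathbf Q\in\mathcal Q$, the function*
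$$(x,R)\mapsto\log P_{\rm out}(e^x\mathbf Q,R)$$
*is concave on $\mathbb R\times(0,\infty)$.*

*Proof:* See Appendix A.

*a) Finite-SNR diversity.* At a fixed rate, the outage curve is concave on log–log axes. Its slope can only steeper as the SNR grows, and every tangent line is an upper bound at all SNRs.

*b) The zero-mean assumption.* The theorem does not extend to Rician fading. The outage curve of a scalar link with a strong line of sight first falls steeply and then settles to diversity one.

### B. A concave proxy for the outage rate

Define
$$G_\varepsilon(\mathbf Q)=\max_{\tau\in\mathbb R}\Big\{\tau-\varepsilon^{-1}\,\mathbb E\big[(\tau-I(\mathbf Q))_+\big]\Big\}.\tag{2}$$
This is the CVaR of the rate, that is, its mean over the worst $\varepsilon$-fraction of the channel states [11]. The expression in braces is jointly concave in $(\tau,\mathbf Q)$, so $G_\varepsilon$ is concave. Our main result is as follows.

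**Theorem 2.** *For every admissible fading law, every $\mathbf Q\in\mathcal Q$ and every $\varepsilon\in(0,1)$,*
$$C_{\varepsilon/e}(\mathbf Q)\ \le\ G_\varepsilon(\mathbf Q)\ \le\ C_\varepsilon(\mathbf Q).\tag{3}$$
*Consequently, if $\bar{\mathbf Q}$ is a convex combination of $\mathbf Q^1,\dots,\mathbf Q^J\in\mathcal Q$, then*
$$P_{\rm out}(\bar{\mathbf Q},R)\le e\cdot\max_jP_{\rm out}(\mathbf Q^j,R)\qquad\text{for all }R>0.\tag{4}$$
*The constant $e$ in (4) cannot be lowered, even for Rayleigh channels.*

*Proof:* See Appendices B and D.

*a) Optimality of the proxy.* The step from (3) to (4) uses only the concavity of $G_\varepsilon$. Hence no concave proxy satisfies (3) with a smaller constant for all Rayleigh channels.

*b) Other constraints.* Since (3) holds pointwise, it applies equally under per-antenna limits, spectral masks or any other convex constraints.

*c) A computable converse.* Let $\hat{\mathbf Q}$ maximize $G_\varepsilon$, with value $R$. By (3), every covariance has outage above $\varepsilon/e$ at every rate above $R$. This certificate can be far tighter than the worst case. For illustration, if $I(\hat{\mathbf Q})$ were exactly Gaussian, the choice $\varepsilon=2.58\%$ would give $P_{\rm out}(\hat{\mathbf Q},R)\approx1.00\%$, against a lower bound of $0.95\%$.

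### C. Uniform power allocation and equilibria

The first consequence concerns the standard multipath model with uncorrelated transmit antennas.

**Corollary 1.** *Let $\mathbf W_k=\mathbf I$ and $\mathbf H_k=\sum_l\mathbf S_l\mathbf Z_le^{-2\pi ikl/K}$, where the $\mathbf S_l$ are arbitrary and the $\mathbf Z_l$ are independent with i.i.d. $\mathcal{CN}(0,1)$ entries. Then, for all $K,M,N,P$ and $R$,*
$$P_{\rm out}\big(\tfrac{P}{KM}\mathbf I,R\big)\le e\cdot\min_{\mathbf Q\in\mathcal Q}P_{\rm out}(\mathbf Q,R).$$

*Proof:* The law of $I(\mathbf Q)$ is unchanged if all blocks of $\mathbf Q$ are conjugated by one unitary matrix. It is also unchanged if they are shifted cyclically, since a shift only multiplies each $\mathbf Z_l$ by a phase. The convex hull of the orbit of $\mathbf Q$ contains $(\operatorname{tr}\mathbf Q/KM)\mathbf I$. Apply (4) and then raise the power to $P$. ∎

*Remark.* In this model, exact optimality fails at arbitrarily low outage. Take $M=N=1$, $K=5$, and taps of powers $1,\delta,\delta$ at delays $0,2,3$. Compare uniform powers with $q_k=\frac P5(1+\cos\frac{2\pi k}5)$. As $P\to0$, the ratio $I/P$ tends to $E_0+U$, where
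$$U=\delta(E_1+E_2)\quad\text{and}\quad U=\delta(\tfrac32E_1+\tfrac12E_2)$$
respectively, and the $E_i$ are i.i.d. standard exponentials. For fixed $z>0$ and $\delta\to0$, we have $\mathbb P(E_0+U\ge z)=e^{-z}\mathbb Ee^U+o(\delta^2)$. The two values of $1/\mathbb Ee^U$ are $1-2\delta+\delta^2$ and $1-2\delta+\frac34\delta^2$. So the nonuniform allocation is strictly better, at an outage close to $1-e^{-z}$.

The second consequence concerns a network in which every user $u$ faces a law of type (F2) generated by the others.

**Corollary 2.** *For every $\varepsilon$, there is a profile $(\mathbf Q^u_*)_u$ such that, for every user $u$ and every deviation $\mathbf Q^u$,*
$$\operatorname{EE}^u_\varepsilon(\mathbf Q^u_*;\mathbf Q_*^{-u})\ge\operatorname{EE}^u_{\varepsilon/e}(\mathbf Q^u;\mathbf Q_*^{-u}).$$

*Proof:* The payoff $G^u_\varepsilon/(P_c+\operatorname{tr}\mathbf Q^u)$ is continuous in the profile, by dominated convergence, and it is quasi-concave in $\mathbf Q^u$. The Debreu–Fan–Glicksberg theorem gives a Nash equilibrium for these payoffs. Now apply (3). ∎

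## IV. Online Learning

### A. A no-regret policy

We now let the statistics change. At frame $n=1,2,\dots$, the user picks $\mathbf Q(n)$, and the environment picks an admissible law that may depend on the entire past. The user is credited with the corresponding efficiency $\operatorname{EE}_\varepsilon(\mathbf Q(n);n)$. It then receives $L_n$ independent samples of $\tilde{\mathbf H}$ from that law, either measured or simulated from fed-back statistics. We assume that $\mathbb E\|\tilde{\mathbf H}\|^8\le h^4$ under every law that occurs.

Following [1], we use the Charnes–Cooper variable
$$\mathbf X=\frac{P_c+P}{P}\,\frac{\mathbf Q}{P_c+\operatorname{tr}\mathbf Q},$$
which maps $\mathcal Q$ bijectively onto $\mathcal X=\mathcal Q/P$. For a fixed channel, $I(\mathbf Q)/(P_c+\operatorname{tr}\mathbf Q)$ is concave in $\mathbf X$ [1, Sec. III], with gradient
$$\mathbf V=\frac{P}{P_c+P}\Big[\mathbf A+\frac{\operatorname{tr}(\mathbf A\mathbf Q)-I(\mathbf Q)}{P_c}\,\mathbf I\Big],\qquad\mathbf A=\tilde{\mathbf H}^\dagger(\mathbf I+\tilde{\mathbf H}\mathbf Q\tilde{\mathbf H}^\dagger)^{-1}\tilde{\mathbf H}.\tag{5}$$
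Our policy applies online gradient ascent [22] to the worst samples of each frame.

> **Algorithm 1 (tail gradient ascent).** Set $\mathbf X(1)=0$. At frame $n$:
> 1. Transmit with the covariance $\mathbf Q(n)$ that corresponds to $\mathbf X(n)$.
> 2. For each sample $i\le L_n$, compute the rate $I_i$ and the matrix $\mathbf V_i$ of (5) at $\mathbf Q(n)$.
> 3. Choose weights $w_i\in[0,1/(\varepsilon L_n)]$ with sum $1$ that minimize $\sum_iw_iI_i$.
> 4. Let $\mathbf X(n+1)$ be the Euclidean projection of $\mathbf X(n)+\gamma_n\sum_iw_i\mathbf V_i$ onto $\mathcal X$.

Step 3 is a sort, and Step 4 needs one eigendecomposition per subcarrier.

**Theorem 3.** *Let $V_0=h\,(1+\sqrt{KM}\,P/P_c)/\sqrt\varepsilon$ and $\gamma_n=1/(V_0\sqrt n)$. Then, for every $\mathbf Q\in\mathcal Q$ and every horizon $T$,*
$$\mathbb E\sum_{n=1}^T\big[\operatorname{EE}_{\varepsilon/e}(\mathbf Q;n)-\operatorname{EE}_\varepsilon(\mathbf Q(n);n)\big]\le2V_0\sqrt T+\frac{2Ph}{\varepsilon P_c}\sum_{n=1}^T\frac1{\sqrt{L_n}}.$$
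*In particular, the bound is $O(\sqrt T)$ if $L_n=n$.*

For fixed statistics, the same method solves the outage precoding problem.

**Corollary 3.** *Given samples from a fixed admissible law and $\delta>0$, one can compute $\hat{\mathbf Q}\in\mathcal Q$ such that, with probability at least $2/3$,*
$$C_\varepsilon(\hat{\mathbf Q})\ge\sup_{\mathbf Q\in\mathcal Q}C_{\varepsilon/e}(\mathbf Q)-\delta.$$
*The running time is polynomial in $K,M,N,Ph,1/\varepsilon$ and $1/\delta$.*

*Proof of both statements:* See Appendix C.

### B. A constant factor is unavoidable

Theorem 2 shows that concave proxies must lose a constant factor. The next result extends this to all efficient algorithms.

**Theorem 4.** *Fix $\varepsilon\in(0,1)$ and $\alpha\in[1,2)$, and assume ETH. Consider the following task: given $P$ and the rational covariance matrix of a Rayleigh channel $\tilde{\mathbf H}$, return $\hat{\mathbf Q}\in\mathcal Q$ with*
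$$C_\varepsilon(\hat{\mathbf Q})\ge\sup_{\mathbf Q\in\mathcal Q}C_{\varepsilon/\alpha}(\mathbf Q)-1.$$
*No algorithm performs it in time polynomial in the input length, $P$ and $h$.*

*Proof:* See Appendix D.

Under the randomized form of ETH, the same proof excludes randomized algorithms. The best factor achievable in polynomial time then lies in $[2,e]$ at every outage level.

## V. Conclusions and Perspectives

We have shown that outage optimization over zero-mean MIMO–OFDM channels is a convex problem up to a factor $e$ in outage probability. This factor depends neither on the size of the system nor on its SNR or correlation. It yields a converse for outage-optimal precoding, a polynomial-time algorithm, and the outage-based learning policy that was left open in [1].

Three questions remain. We have not determined the exact computational threshold in $[2,e]$. Our lower bounds use highly structured correlations, so better constants may hold for physical models such as that of Corollary 1. Finally, Corollary 2 gives an approximate equilibrium but does not show that learning converges to it.

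## Appendix: Technical Proofs

### A. Log-concavity

We use two classical theorems. Below, "psh" stands for plurisubharmonic.

**Prékopa's theorem** [20]. Integrating a log-concave function over some of its variables gives a log-concave function of the others.

**Berndtsson's theorem** [17, Thm. 1.1]. Let $\mathcal D\subset\mathbb C^p\times\mathbb C^\ell$ be a pseudoconvex domain with slices $\mathcal D_t$, and let $\varphi$ be psh on $\mathcal D$. Define the Bergman kernel
$$\mathcal K_t(\mathbf g)=\sup\Big\{|f(\mathbf g)|^2:\ f\text{ holomorphic on }\mathcal D_t,\ \int_{\mathcal D_t}|f|^2e^{-\varphi(t,\cdot)}\le1\Big\}.$$
Then $\log\mathcal K_t(\mathbf g)$ is psh on $\mathcal D$ or identically $-\infty$.

**Lemma 1.** *Let $\mathbf H$ satisfy (1), let $\mathbf Q\succeq0$, and put $\mathbf B(\mathbf y,\mathbf g)=\operatorname{diag}(e^{-y_j/2})\,\mathbf H(\mathbf g)\,\mathbf Q^{1/2}$. Then*
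$$\Phi(\mathbf y,R)=\mathbb P\big(\log\det(\mathbf I+\mathbf B\mathbf B^\dagger)<R\big)$$
*is positive and log-concave on $\mathbb R^{KN}\times(0,\infty)$.*

*Proof:* Let $t=(\mathbf y,R)$ take complex values, and set
$$\psi(t,\mathbf g)=\log\det(\mathbf I+\mathbf B\mathbf B^\dagger)-\operatorname{Re}R,\qquad\mathcal D=\{\psi<0\}.$$
By the Cauchy–Binet formula, the determinant is the sum of the squared moduli of the maximal minors of $[\,\mathbf I\ \ \mathbf B\,]$. These minors are entire functions, so $\psi$ is psh. Thus $\mathcal D$ is pseudoconvex, with psh exhaustion $\|t\|^2+\|\mathbf g\|^2-\log(-\psi)$.

By (1), if $\mathbf g\in\mathcal D_t$ and $|\zeta|\le1$, then $\zeta\cdot\mathbf g\in\mathcal D_t$. Also, $0\in\mathcal D_t$ exactly when $\operatorname{Re}R>0$. In particular, $\mathcal D$ is connected.

Take $\varphi=\|\mathbf g\|^2+\ell\log\pi$, so that $e^{-\varphi}$ is the density of the standard Gaussian measure $\mu$. Let $f$ be holomorphic and square-integrable on $\mathcal D_t$. The mean value property of $\zeta\mapsto f(\zeta\cdot\mathbf g)$ shows that $f$ has average $f(0)$ on each orbit of the unit circle. Both $\mu$ and $\mathcal D_t$ are invariant under this circle action, so
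$$\int_{\mathcal D_t}f\,d\mu=f(0)\,\mu(\mathcal D_t).$$
By Cauchy–Schwarz, with equality for constant functions, we obtain $\mathcal K_t(0)=1/\mu(\mathcal D_t)$.

The imaginary part of $\mathbf y$ only multiplies $\mathbf B$ on the left by a unitary matrix, so $\mu(\mathcal D_t)=\Phi(\operatorname{Re}t)>0$. Berndtsson's theorem now shows that $-\log\Phi(\operatorname{Re}t)$ is psh on the tube $\{\operatorname{Re}R>0\}$. A psh function of $\operatorname{Re}t$ alone is convex. ∎

The next lemma handles fading interference. It uses the known Markov description of rank-one updates (see [21]). Log-concavity of ordered eigenvalue densities is also exploited in [24].

**Lemma 2.** *Let $\mathbf W^0\succ0$ have simple eigenvalues, and let $\mathbf W=\mathbf W^0+\sum_{i=1}^Jb_i\mathbf z_i\mathbf z_i^\dagger$, with $J\ge1$, $b_i>0$ and i.i.d. $\mathbf z_i\sim\mathcal{CN}(0,\mathbf I_N)$. Then the logarithms of the ordered eigenvalues of $\mathbf W$ have a log-concave joint density.*

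*Proof:* Order the terms so that $\theta_i=1/b_i$ is nonincreasing, and put $\theta_{J+1}=0$. Let $\mathbf w^i$ be the decreasing spectrum after $i$ updates. Write $|\mathbf w|=\sum_aw_a$ and $\Delta(\mathbf w)=\prod_{a<b}(w_a-w_b)$.

Given the first $i-1$ updates, the entries of $\mathbf w^i$ are the roots $\lambda$ of
$$\sum_a\frac{\xi_a}{\lambda-w_a^{i-1}}=1,$$
where the $\xi_a$ are i.i.d. exponential with rate $\theta_i$. This defines a bijection from $(0,\infty)^N$ onto the interlacing region $w^i_1>w_1^{i-1}>w_2^i>\dots>w_N^i>w_N^{i-1}$. Cauchy's determinant gives $|\det\partial\boldsymbol\xi/\partial\mathbf w^i|=\Delta(\mathbf w^i)/\Delta(\mathbf w^{i-1})$, and taking traces gives $\sum_a\xi_a=|\mathbf w^i|-|\mathbf w^{i-1}|$.

Multiplying the transition densities, we find that $(\mathbf w^1,\dots,\mathbf w^J)$ has density proportional to
$$\Delta(\mathbf w^J)\exp\Big(-\sum_{i=1}^J(\theta_i-\theta_{i+1})\,|\mathbf w^i|\Big)$$
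on interlacing arrays.

Now substitute $w^i_a=e^{y^i_a}$. The interlacing constraints stay linear, and the Jacobian is log-linear. The exponent is concave because $\theta_i\ge\theta_{i+1}$. Finally, $\log(e^y-e^{y'})=y'+\log(e^{y-y'}-1)$ is concave on $\{y>y'\}$. The joint density is therefore log-concave, and Prékopa's theorem applies to the marginal of $\mathbf y^J$. ∎

*Proof of Theorem 1:* For (F1), apply Lemma 1 to $\tilde{\mathbf H}$ with $\mathbf y=-x\mathbf 1$.

For (F2), suppose first that each $\mathbf W_k^0$ has simple eigenvalues. A matrix with i.i.d. Gaussian rows has the form $\mathbf Z\mathbf S$, where $\mathbf Z$ has i.i.d. standard entries. Diagonalizing $\mathbf S\mathbf Q_k^u\mathbf S^\dagger$ for each interferer shows that $\mathbf W_k$ is either deterministic or distributed as in Lemma 2. The $\mathbf W_k$ are independent, so the random coordinates of the vector $\mathbf y$ of all their log-eigenvalues have a log-concave density.

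The $\mathbf H_k$ are independent, and their laws are invariant under left multiplication by unitary matrices. They therefore absorb the eigenvectors of the $\mathbf W_k$, and
$$P_{\rm out}(e^x\mathbf Q,R)=\mathbb E\,\Phi(\mathbf y-x\mathbf 1,R).$$
This is log-concave by Lemma 1 and Prékopa's theorem.

General $\mathbf W_k^0$ follow by perturbation. Given the interference, $I(\mathbf Q)$ is either identically zero or a nonconstant real-analytic function of a Gaussian vector, so it has no atom at any $R>0$. The outage probabilities thus converge pointwise, which preserves log-concavity. ∎

### B. The concave proxy

*Proof of (3) and (4):* Fix $\mathbf Q$ and write $F(R)=P_{\rm out}(\mathbf Q,R)$, so that $\mathbb E(\tau-I)_+=\int_{-\infty}^\tau F$.

For the upper bound, let $F(R)>\varepsilon$. Then $\mathbb E(\tau-I)_+\ge\varepsilon(\tau-R)_+$ for every $\tau$, so $G_\varepsilon\le R$. Letting $R$ decrease to $C_\varepsilon$ gives $G_\varepsilon\le C_\varepsilon$.

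For the lower bound, let $R=C_{\varepsilon/e}$. If $R=0$, take $\tau=0$ in (2). Otherwise, Theorem 1 provides a supergradient $s$ of $\log F$ at $R$, so
$$F(y)\le F(R)\,e^{s(y-R)}\qquad\text{for all }y\in\mathbb R.$$
Here $s>0$, because $F(R)<1$ and $F(y)\to1$ as $y\to\infty$. With $\tau=R+1/s$, we get
$$\mathbb E(\tau-I)_+\le eF(R)/s\le\varepsilon/s.$$
Hence $G_\varepsilon\ge\tau-1/s=R$, which proves (3).

For (4), put $\varepsilon=e\max_jP_{\rm out}(\mathbf Q^j,R)$, which we may assume to be less than $1$. By (3), $G_\varepsilon(\mathbf Q^j)\ge R$ for all $j$. Concavity gives $G_\varepsilon(\bar{\mathbf Q})\ge R$, and (3) then gives $P_{\rm out}(\bar{\mathbf Q},R)\le\varepsilon$. ∎

### C. Regret analysis

*Proof of Theorem 3:* Let $G_n$ be the function (2) for the law of frame $n$, and let $\hat G_n$ be the same function for the empirical law of the samples. By linear programming duality, $\hat G_n=\min_w\sum_iw_iI_i$, over the weights of Step 3. Thus $\hat u_n=\hat G_n/(P_c+\operatorname{tr}\mathbf Q)$ is a minimum of concave functions of $\mathbf X$, and $\mathbf V(n)=\sum_iw_i\mathbf V_i$ is a supergradient of it at $\mathbf X(n)$.

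The squared diameter of $\mathcal X$ is at most $2$. The standard bound for online gradient ascent [22], [1, Appendix] therefore gives, for every $\mathbf X\in\mathcal X$,
$$\sum_{n\le T}\big[\hat u_n(\mathbf X)-\hat u_n(\mathbf X(n))\big]\le\frac1{\gamma_T}+\frac12\sum_{n\le T}\gamma_n\|\mathbf V(n)\|^2.\tag{6}$$

In (5), we have $\|\mathbf A\|\le\|\tilde{\mathbf H}\|^2$ and $0\le\operatorname{tr}(\mathbf A\mathbf Q)\le I(\mathbf Q)\le P\|\tilde{\mathbf H}\|^2$. Hence $\mathbb E\|\mathbf V_i\|^2\le\varepsilon V_0^2$. By convexity, $\|\mathbf V(n)\|^2\le(\varepsilon L_n)^{-1}\sum_i\|\mathbf V_i\|^2$, so $\mathbb E\|\mathbf V(n)\|^2\le V_0^2$. The right side of (6) thus has mean at most $2V_0\sqrt T$.

Next, condition on everything that precedes the samples of frame $n$. Exchanging the maximum and the expectation in (2) gives $\mathbb E\hat G_n(\mathbf Q)\ge G_n(\mathbf Q)$. For the opposite direction, let $F$ and $\hat F$ be the true and empirical distribution functions of $I(\mathbf Q(n))$. Markov's inequality gives $1-F(y)\le(Ph/y)^4$, so
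$$\mathbb E\hat G_n(\mathbf Q(n))-G_n(\mathbf Q(n))\le\frac1\varepsilon\int_0^\infty\mathbb E|\hat F-F|\le\frac1{\varepsilon\sqrt{L_n}}\int_0^\infty\sqrt{1-F}\le\frac{2Ph}{\varepsilon\sqrt{L_n}}.$$
Insert these two estimates in (6) and apply (3). ∎

*Proof of Corollary 3:* Run the same method on $\hat G_n(P\mathbf X)$, with $L_n=n$ and $V_0=Ph/\sqrt\varepsilon$, and let $\hat{\mathbf Q}$ be the average of the first $T$ covariances. The argument above and the concavity of $G_\varepsilon$ give
$$\mathbb E\big[\max G_\varepsilon-G_\varepsilon(\hat{\mathbf Q})\big]\le\frac{6Ph}{\varepsilon\sqrt T}.$$
Take $T\ge(18Ph/\varepsilon\delta)^2$, and use Markov's inequality and (3). ∎

### D. Lower bounds

Both lower bounds use a channel whose rate is nearly constant on a prescribed event and much larger elsewhere. Blocks of different sizes are padded with zeros. We write $O_P(a_d)$ for a random variable whose ratio to $a_d$ is bounded in probability as $d\to\infty$.

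**Lemma 3.** *Let $\mathbf g\sim\mathcal{CN}(0,\mathbf I_k)$, $c>0$ and $\Omega=\{\|\mathbf g\|^2<c\}$. There are $d\times d$ matrices $\mathbf F_d$, linear in $\mathbf g$ and in further independent Gaussians, constants $\beta_d$, and random variables $X_d,\tau_d$ with the following properties.*

1. *For all $\mathbf Q\succeq0$, $\ \log\det(\mathbf I+\mathbf F_d\mathbf Q\mathbf F_d^\dagger)\le\beta_d+X_d+\operatorname{tr}\mathbf Q-d+\tau_d$.*
2. *$\log\det(\mathbf I+\mathbf F_d\mathbf F_d^\dagger)\ge\beta_d+X_d$, and $\tau_d\to0$ in probability.*
3. *On $\Omega$, $X_d=O_P(\sqrt d)$. Outside $\Omega$, $X_d/d\to\log(\|\mathbf g\|^2/c)>0$ almost surely.*

*Proof:* Let $\eta_1,\eta_2,\dots$ be i.i.d. $\mathcal{CN}(0,1)$, and let $\kappa=\mathbb E\log|\eta_1|^2$. Choose deterministic vectors $\mathbf v_i$ such that
$$\frac1d\sum_{i\le d}\log|\mathbf v_i^\dagger\mathbf g|^2\to\kappa+\log(\|\mathbf g\|^2/c)\qquad\text{a.s.}$$
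By the strong law and Fubini's theorem, almost every i.i.d. $\mathcal{CN}(0,\mathbf I/c)$ sequence has this property. For $k=1$, we instead take all $v_i$ equal to $(e^\kappa/c)^{1/2}$.

Let $\mathbf B$ have diagonal entries $\mathbf v_i^\dagger\mathbf g$, entries $\eta_i$ at the positions $(i,i+1\bmod d)$, and zeros elsewhere. Then
$$\det\mathbf B=\prod_{i\le d}\mathbf v_i^\dagger\mathbf g\ \pm\ \prod_{i\le d}\eta_i.$$
The second product is exponentially larger than the first on $\Omega$, and exponentially smaller outside $\Omega$. Since $\sum_i\log|\eta_i|^2=d\kappa+O_P(\sqrt d)$, property 3 holds with $X_d=\log|\det\mathbf B|^2-d\kappa$.

Put $\mathbf F_d=\sqrt{\Gamma_d}\,\mathbf B$ and $\beta_d=d(\kappa+\log\Gamma_d)$. Then
$$\log\det(\mathbf I+\mathbf F_d\mathbf Q\mathbf F_d^\dagger)=\beta_d+X_d+\log\det\big(\mathbf Q+(\Gamma_d\mathbf B^\dagger\mathbf B)^{-1}\big).$$
Let $\tau_d=\operatorname{tr}(\Gamma_d\mathbf B^\dagger\mathbf B)^{-1}$, and choose integers $\Gamma_d$ so large that $\tau_d\to0$ in probability. Property 2 is immediate, and property 1 follows from $\log\det\mathbf Z\le\operatorname{tr}\mathbf Z-d$. ∎

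We also use the fact that spreading power over $K'$ identical subcarriers linearizes the rate. For $\mathbf Z\succeq0$,
$$\operatorname{tr}\mathbf Z-\frac{(\operatorname{tr}\mathbf Z)^2}{2K'}\le K'\log\det(\mathbf I+\mathbf Z/K')\le\operatorname{tr}\mathbf Z.\tag{7}$$

*Proof that $e$ is sharp in (4):* Fix $k,J,c$ and $b\in(\frac k{k+1},1)$. Place $J$ independent copies of the channel of Lemma 3, with underlying vectors $\mathbf g_1,\dots,\mathbf g_J$, on $J$ subcarriers. For each $j$, add a group of $d^2$ subcarriers that all have the $k\times1$ channel $\mathbf g_j$.

Let $\mathbf Q^j$ be the identity on the first $J$ subcarriers, and let it spread power $d^{3/4}$ evenly over group $j$. Let $\bar{\mathbf Q}$ be the average of the $\mathbf Q^j$. By Lemma 3 and (7),
$$I(\mathbf Q^j)=J\beta_d+\sum_iX_d^{(i)}+d^{3/4}\|\mathbf g_j\|^2+O_P(1).$$
The same formula holds for $I(\bar{\mathbf Q})$, with $\frac1J\sum_i\|\mathbf g_i\|^2$ in place of $\|\mathbf g_j\|^2$.

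Take $R=J\beta_d+d^{3/4}bc$, and put $U_i=\|\mathbf g_i\|^2/c$. By property 3, as $d\to\infty$,
$$\frac{P_{\rm out}(\bar{\mathbf Q},R)}{P_{\rm out}(\mathbf Q^j,R)}\to\frac{\mathbb P\big(\frac1J\sum_iU_i<b\ \big|\ \max_iU_i<1\big)}{\mathbb P(U_j<b\mid U_j<1)}.$$
Under the conditioning the $U_i$ are i.i.d. As $c\to0$, their distribution function tends to $u^k$ on $[0,1]$, and this law has mean $k/(k+1)<b$. Letting $c\to0$ and then $J\to\infty$, the ratio tends to $b^{-k}$. This comes arbitrarily close to $(1+1/k)^k$, and hence to $e$. ∎

*Proof of Theorem 4:* We use the following result of Barak et al. [23]. Under ETH, no polynomial-time algorithm approximates $\|\mathbf A\|_{2\to4}=\max_{\|\mathbf x\|_2=1}\|\mathbf A\mathbf x\|_4$, for real matrices $\mathbf A$, within any constant factor.

*Step 1: encoding the norm as a variance.* Let $\mathbf A$ have rows $\mathbf a_1^\top,\dots,\mathbf a_m^\top$, scaled so that $\frac12\le\|\mathbf A\|\le1$. Then $\nu=\|\mathbf A\|_{2\to4}^2$ lies in $[\frac1{4m},1]$. Let $d$ be a large fourth power, to be chosen in terms of $\varepsilon$ and $\alpha$ only.

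Build a Gaussian matrix $\mathbf D$ with independent rows, of two kinds:

- for each $j$, $d$ rows distributed as $d^{-1/2}\xi\,\mathbf a_j^\top$ with $\xi\sim\mathcal{CN}(0,1)$;
- $r=16m^2d$ rows with covariance $(\mathbf I-\mathbf A^\top\mathbf A)/r$.

For $\mathbf S\succeq0$, the variable $\Lambda(\mathbf S)=\operatorname{tr}(\mathbf D\mathbf S\mathbf D^\dagger)$ has mean $\operatorname{tr}\mathbf S$. It is a weighted sum of independent exponentials in which each weight occurs at least $d$ times. After standardization it therefore tends to a normal law as $d\to\infty$, uniformly in $\mathbf A$ and $\mathbf S\ne0$.

Put $\sigma(\mathbf S)=(d\operatorname{Var}\Lambda(\mathbf S))^{1/2}$. This function is efficiently computable and homogeneous of degree one, and
$$0\le\sigma(\mathbf S)^2-\sum_j(\mathbf a_j^\top\mathbf S\mathbf a_j)^2\le\frac{(\operatorname{tr}\mathbf S)^2}{16m^2}.$$
The sum is convex and depends only on $\operatorname{Re}\mathbf S$. Its maximum over $\operatorname{tr}\mathbf S=1$ is thus attained at a real rank-one matrix and equals $\nu^2$. Hence $\sigma_*=\max_{\operatorname{tr}\mathbf S=1}\sigma(\mathbf S)$ lies in $[\nu,\sqrt2\,\nu]$, and it suffices to approximate $\sigma_*$.

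*Step 2: the channel.* We try all $O(\log m)$ powers of two $s\in(\frac1{8m},1]$, and analyze the one with $s\le\sigma_*<2s$. Let $L=d^{5/4}/s$ and $P=d+L\le2L$.

Apply Lemma 3 with $k=1$, choosing $c$ so that $e^\kappa/c$ is rational and $\omega=\mathbb P(\Omega)$ satisfies $\varepsilon<\omega<2\varepsilon/\alpha$. One subcarrier carries $\mathbf F_d$. A further $L^2$ subcarriers all carry the same matrix $\mathbf D$, which is independent of $\mathbf F_d$. For fixed $d$, this channel has a rational covariance matrix of polynomial size, and $P$ and $h$ are polynomially bounded. Set
$$R=\beta_d+L+d^{2/3}.$$
All estimates below are uniform in $\mathbf A$.

*Step 3: a good covariance exists.* Let $\mathbf S_*$ attain $\sigma_*$. Use the identity on the first subcarrier and $\mathbf S_*/L$ on each of the others. By Lemma 3 and (7),
$$I\ge\beta_d+L+X_d+\big(\Lambda(L\mathbf S_*)-L\big)-O_P(1).$$
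The term in parentheses is centered, asymptotically normal and independent of $\Omega$, and its standard deviation lies in $[d^{3/4},2d^{3/4}]$. On $\Omega$, an outage therefore has conditional probability at most $\frac12+o(1)$. Outside $\Omega$, the variable $X_d$ is of order $d$, and an outage has probability $o(1)$. For large $d$ we get $P_{\rm out}\le\omega/2+o(1)<\varepsilon/\alpha$, so $\sup C_{\varepsilon/\alpha}\ge R$.

*Step 4: every good covariance reveals the norm.* An algorithm as in the theorem returns $\hat{\mathbf Q}$ with $P_{\rm out}(\hat{\mathbf Q},R-1)\le\varepsilon$. Let $\mathbf S$ be the sum of its blocks on the subcarriers that carry $\mathbf D$. By Lemma 3, (7) and the power constraint,
$$I(\hat{\mathbf Q})\le\beta_d+L+X_d+\tau_d+\big(\Lambda(\mathbf S)-\operatorname{tr}\mathbf S\big).$$
Suppose that $\sigma(\mathbf S)\le d$. Then the last term has standard deviation at most $\sqrt d$, and $P_{\rm out}(\hat{\mathbf Q},R-1)\ge\omega-o(1)>\varepsilon$, a contradiction. Therefore
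$$\sigma_*\ge\frac{\sigma(\mathbf S)}{\operatorname{tr}\mathbf S}>\frac d{2L}>\frac{\sigma_*}{4d^{1/4}}.$$
The largest value of $\sigma(\mathbf S)/\operatorname{tr}\mathbf S$ over all trials thus approximates $\sigma_*$ within the constant $4d^{1/4}$. This contradicts [23]. ∎
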